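\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thm-intro}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bin}{2^{<\N}}

\begin{document}

\title{Minimally $k$-connected subgraphs of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-connected graph is \emph{minimally $k$-connected} if it ceases to be $k$-connected whenever an edge is deleted. Halin observed that an infinite $k$-connected graph need not have such a subgraph, and raised the problem of determining the graphs that do.

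We show that no finite connectivity suffices. For every~$m$ we construct an $m$-connected graph of bounded degree which has no minimally $k$-connected subgraph for any ${k\geq 3}$, and no minimally $2$-connected spanning subgraph. Infinite connectivity does suffice. We also prove that the characterisation problem has no Borel solution: both for subgraphs and for spanning subgraphs it is complete analytic, already for graphs of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many arguments about connectivity begin by discarding the edges that are not needed. For an integer ${k\geq 2}$, a graph~$H$ is \emph{minimally $k$-connected} if $H$ is $k$-connected but ${H-e}$ is not, for every edge~$e$ of~$H$. \emph{Minimally $k$-edge-connected} graphs are defined analogously. Every finite $k$-connected graph has a minimally $k$-connected spanning subgraph, and the structure of these subgraphs is well understood. Halin~\cite{Halin:finite} proved that they have a vertex of degree~$k$, and Mader~\cite{Mader:finite} showed that there is such a vertex on each of their cycles.

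Much of this structure persists in infinite graphs. Extending a result of Halin~\cite{Halin:infinite}, Mader~\cite{Mader:infinite} proved that an infinite minimally $k$-connected graph~$H$ has $\abs{V(H)}$ vertices of degree~$k$. What fails is the existence of the subgraph. The two-way infinite ladder is $2$-connected, but each of its $2$-connected spanning subgraphs consists of the two rails and infinitely many rungs, any one of which may still be deleted. Halin noticed that a $k$-connected graph may even have no minimally $k$-connected subgraph at all, and he posed the problem of determining the graphs that have a minimally $k$-connected subgraph, or such a spanning subgraph \cite{Halin:minimization,Halin:problems}. The problem is discussed in the surveys of Diestel~\cite{Diestel:survey} and Stein~\cite{Stein:survey}, and is raised again in~\cite[Section~1.2]{Stein:minimal}.

There are some positive results. Rayless $k$-connected graphs have tree-decompositions into finite $k$-connected parts~\cite{Diestel:rayless}, and hence contain minimally $k$-connected subgraphs. Halin~\cite{Halin:minimization} showed that, among $k$-connected graphs, the existence of a minimally $k$-connected spanning subgraph is not affected by finite changes, and gave conditions under which it passes from the parts of a tree-decomposition to the whole graph. Later work has mostly changed the question, replacing subgraphs with subspaces of the end compactification~\cite{Diestel:survey,Stein:survey}.

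The ladder, like its analogues of higher connectivity in~\cite{Stein:survey}, has no connectivity to spare. So one might expect that a minimally $k$-connected subgraph can be found as soon as the connectivity of the graph is large compared with~$k$. Our first main result determines how large it has to be.

\begin{thm-intro}\label{thm:intro-1}
Let ${k\geq 3}$ be an integer and let ${\kappa\leq\aleph_0}$ be a cardinal. Then the following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{item:1a} Every $\kappa$-connected graph has a minimally $k$-connected subgraph.
\item\label{item:1b} Every countable $\kappa$-connected graph has a minimally $k$-connected spanning subgraph.
\item\label{item:1c} $\kappa=\aleph_0$.
\end{enumerate}
Moreover, \ref{item:1b} and~\ref{item:1c} are also equivalent for ${k=2}$, and all of this remains true for minimally $k$-edge-connected subgraphs.
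\end{thm-intro}

Statement~\ref{item:1a} is trivial for ${k=2}$ and ${\kappa\geq2}$, since cycles are minimally $2$-connected. The substance of Theorem~\ref{thm:intro-1} lies in the counterexamples for finite~$\kappa$. They have bounded degree, and one graph serves for all values of~$k$.

Our second main result concerns the characterisation problem itself. We regard a graph with vertex set~$\N$ as a subset of~$[\N]^2$, and thus as a point of the Cantor space. A property of such graphs is \emph{Borel} if it can be built from statements about single edges by negations, countable conjunctions and countable disjunctions. This covers all properties defined by quantifying over integers, vertices and finite subgraphs, such as conditions on degrees, on finite separators, or on the presence of finite minors. No property of this kind solves Halin's problem.

\begin{thm-intro}\label{thm:intro-2}
For all integers ${k\geq 2}$ and ${m\geq 3}$ there is a ${\Delta\in\N}$ such that the following sets of graphs with vertex set~$\N$ and maximum degree at most~$\Delta$ are complete analytic, and in particular not Borel.
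\begin{enumerate}[label=(\alph*)]
\item\label{item:2a} The set of $m$-connected graphs that have a minimally $k$-connected subgraph, provided that ${k\geq 3}$.
\item\label{item:2b} The set of $k$-connected graphs that have a minimally $k$-connected spanning subgraph.
\end{enumerate}
\end{thm-intro}

Thus the existence of these subgraphs is as complicated as the form of its definition allows. In this precise sense Halin's problem has a negative answer. Of course, Theorem~\ref{thm:intro-2} does not exclude characterisations that themselves quantify over infinite substructures.

Both the negative part of Theorem~\ref{thm:intro-1} and Theorem~\ref{thm:intro-2}\ref{item:2a} follow from a stronger statement, Theorem~\ref{thm:main} in Subsection~\ref{subsec:main}. It says that any countable graph can be extended to an $m$-connected graph without creating a single new minimally $k$-connected subgraph, for any ${k\geq3}$. The extension is built by recursively attaching finite graphs along the paths of the previous ones. This way of controlling all cycles of a highly connected graph is due to Aharoni and Thomassen~\cite{AT}, who used it to make the edge set of every cycle separating. We combine it with Ramsey's theorem to obtain an effect in the opposite direction: in a $k$-connected subgraph, every new cycle has an edge that is not needed.

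One case is left open. We do not know whether every \emph{uncountable} $\aleph_0$-connected graph has a minimally $k$-connected \emph{spanning} subgraph. We prove this when the connectivity of the graph equals its order.

\vspace{0.2cm}

Section~\ref{sec:prelims} collects notation and standard facts. In Section~\ref{sec:frames} we construct our graphs and state Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:tracks}. Section~\ref{sec:infinite} treats infinite connectivity and completes the proof of Theorem~\ref{thm:intro-1}. Theorem~\ref{thm:intro-2} is proved in Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelims}

Our graph-theoretic notation follows~\cite{Diestel:book}. Graphs are simple, paths and cycles are finite, and ${0\in\N}$. The \emph{interior} of a path is the set of its inner vertices.

Let ${k\in\N}$. A graph~$G$ is \emph{$k$-connected} if it has more than~$k$ vertices and ${G-X}$ is connected for every set~$X$ of fewer than~$k$ vertices. For an infinite cardinal~$\kappa$, it is \emph{$\kappa$-connected} if it has at least~$\kappa$ vertices and ${G-X}$ is connected for every set~$X$ of fewer than~$\kappa$ vertices. A graph with at least two vertices is \emph{$k$-edge-connected} if every non-empty proper subset of its vertex set is left by at least~$k$ edges. Every $k$-connected graph is $k$-edge-connected, and so has minimum degree at least~$k$. This yields the following remark.

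\begin{remark}\label{rem:degree}
Let ${k\geq2}$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:deg-a} If a vertex~$v$ has degree~$k$ in~$G$, then every $k$-connected subgraph of~$G$ that contains~$v$ contains all edges of~$G$ at~$v$.
\item\label{item:deg-b} If every edge of a $k$-connected graph~$H$ has an endvertex of degree~$k$, then $H$ is both minimally $k$-connected and minimally $k$-edge-connected.
\end{enumerate}
\end{remark}

To show that an edge is not needed we shall use the next lemma.

\begin{lemma}\label{lem:bypass}
Let $uv$ be an edge of a graph~$H$ such that ${H-uv}$ contains $k$ internally disjoint $u$\,--\,$v$ paths. If $H$ is $k$-connected, or $k$-edge-connected, then so is ${H-uv}$.
\end{lemma}

\begin{proof}
Let $X$ be a set of fewer than~$k$ vertices, or of fewer than~$k$ edges of ${H-uv}$. If $X$ contains $u$ or~$v$, then ${(H-uv)-X=H-X}$. Otherwise one of the $k$ paths avoids~$X$ and can replace the edge~$uv$. In both cases ${(H-uv)-X}$ is connected if ${H-X}$ is.
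\end{proof}

\begin{theorem}[Ramsey, see {\cite[Section~9.1]{Diestel:book}}]\label{thm:ramsey}
For all ${c,n\in\N}$ there is an ${r\in\N}$ such that for every colouring of the $2$-element subsets of ${\{1,\dots,r\}}$ with $c$ colours there is a set of $n$ elements all of whose $2$-element subsets have the same colour.
\end{theorem}

\vspace{0.2cm}

The remaining notions are needed only in Section~\ref{sec:complexity}; we refer to~\cite{Kechris} for details. The power set of a countable set carries the product topology. A subset of a Polish space is \emph{analytic} if it is a projection of a Borel subset of the product with another Polish space. A set~$A$ \emph{reduces} to a set~$B$ if ${A=f^{-1}(B)}$ for some continuous map~$f$ between the ambient spaces. An analytic set is \emph{complete analytic} if every analytic subset of a zero-dimensional Polish space reduces to it. Such a set is not Borel.

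We order finite sequences by the initial segment relation, and write $\abs{s}$ for the length of a sequence~$s$. A \emph{chain} is a set of pairwise comparable sequences. A \emph{tree on~$\N$} is a set of finite sequences of natural numbers that is closed under initial segments.

\begin{theorem}[{\cite[Thm.~27.1]{Kechris}}]\label{thm:ill-founded}
The set of trees on~$\N$ that have an infinite branch is complete analytic.
\end{theorem}

Let $\bin$ be the set of finite binary sequences, and let $\mathcal{M}$ be the set of all ${M\subseteq\bin}$ that contain an infinite chain.

\begin{corollary}\label{cor:chains}
Every analytic set to which $\mathcal{M}$ reduces is complete analytic.
\end{corollary}

\begin{proof}
The map ${(n_1,\dots,n_j)\mapsto 0^{n_1}1\cdots 0^{n_j}1}$ preserves and reflects the initial segment relation. Sending each tree on~$\N$ to its image under this map reduces the set in Theorem~\ref{thm:ill-founded} to~$\mathcal{M}$.
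\end{proof}

\section{Graphs built from frames}\label{sec:frames}

In this section and the next we fix an integer ${m\geq3}$, and we let $r$ be as in Theorem~\ref{thm:ramsey} for ${c=4}$ and ${n=m+2}$.

In Subsection~\ref{subsec:frames} we define a finite graph, the frame, with some distinguished sets of vertices. In Subsection~\ref{subsec:extension} we attach copies of it recursively to a given graph and show that the result is $m$-connected.

\subsection{Frames}\label{subsec:frames}

A \emph{track} is a path~$Z$ whose inner vertices are labelled as follows. The first $2r$ of them are
\[
a_1,\ a_1',\ a_2,\ a_2',\ \dots,\ a_r,\ a_r'
\]
in this order, and we write $A(Z)$ for the set of these vertices. They are followed by one vertex~$w_S$ for each $m$-element set ${S\subseteq A(Z)}$, in any order. There are no other inner vertices.

A \emph{frame} is a graph obtained from the complete graph on ${m+1}$ vertices ${b_0,\dots,b_m}$, its \emph{branch vertices}, by replacing every edge with a track. We fix one such graph, and all frames will be labelled copies of it. The \emph{port sets} of a frame are the following sets of ${m+1}$ vertices, where $Z$ ranges over its tracks:
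\begin{enumerate}[label=(P\arabic*)]
\item\label{item:P1} the set ${\{a,b_1,\dots,b_m\}}$ for each ${a\in A(Z)}$;
\item\label{item:P2} the set ${S\cup\{w_S\}}$ for each $m$-element set ${S\subseteq A(Z)}$;
\item\label{item:P3} each ${(m+1)}$-element subset of~$A(Z)$.
\end{enumerate}
Note that the vertex~$w_S$ lies in only one port set. The sets in~\ref{item:P1} and~\ref{item:P2} will provide the connectivity of our graph. Those in~\ref{item:P2} will also force every $3$-edge-connected subgraph that contains~$Z$ to link many pairs of vertices in~$A(Z)$. Those in~\ref{item:P3} do the same for $2$-edge-connected spanning subgraphs.

To \emph{attach a frame} to a set~$U$ of ${m+1}$ vertices of a graph means to add a disjoint copy~$\Psi$ of the frame, together with a perfect matching between the branch vertices of~$\Psi$ and~$U$. We call the edges of this matching the \emph{legs} of~$\Psi$.

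\subsection{Extending a graph}\label{subsec:extension}

Let $F$ be a graph with vertex set~$\N$. Its \emph{port sets} are the sets ${\{i,i+1,\dots,i+m\}}$ for ${i\in\N}$.

Attach $m$ frames to each port set of~$F$, and call them the frames of \emph{generation}~$1$. Once the frames of generation~$n$ are defined, attach $m$ frames to each port set of each of them; these form generation ${n+1}$. Let $G_m(F)$ be the union of all the graphs obtained in this way.

A frame attached to a port set of a frame~$\Psi$ is a \emph{child} of~$\Psi$. The \emph{cell} $C(\Psi)$ of~$\Psi$ is the set of all vertices of~$\Psi$, of its children, of their children, and so on. The following properties are immediate from the construction.

\begin{remark}\label{rem:cells}
Let $\Psi$ be a frame of $G_m(F)$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:cell-a} The edges leaving $C(\Psi)$ are precisely the ${m+1}$ legs of~$\Psi$.
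\item\label{item:cell-b} The cells of the children of~$\Psi$ are disjoint from each other and from~$\Psi$.
\item\label{item:cell-c} $F$ is an induced subgraph of $G_m(F)$. The vertices and edges added to~$F$ do not depend on~$E(F)$, and each vertex of $G_m(F)$ is incident with at most~$c_m$ of these edges, where $c_m$ depends only on~$m$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:connected}
The graph $G_m(F)$ is $m$-connected.
\end{lemma}

\begin{proof}
Let ${G:=G_m(F)}$ and let $X$ be a set of fewer than~$m$ vertices. For every port set~$U$, one of the $m$ frames attached to~$U$ avoids~$X$. Since this frame is connected, we obtain the following.
\begin{itemize}
\item[($\ast$)] For every port set~$U$, the set ${U\setminus X}$ lies in a single component of ${G-X}$.
\end{itemize}
Two consecutive elements of ${\N\setminus X}$ differ by at most~$m$, so they lie in a common port set of~$F$. By~($\ast$), all of ${\N\setminus X}$ lies in one component~$K$ of ${G-X}$.

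Now let $\Psi$ be a frame. Any two of its branch vertices are joined by $m$ internally disjoint paths in~$\Psi$. Hence the branch vertices of~$\Psi$ outside~$X$ lie in one component~$K_\Psi$ of ${G-X}$. Let $Z$ be a track of~$\Psi$. One of ${b_1,\dots,b_m}$ is not in~$X$, so~($\ast$) and~\ref{item:P1} show that ${A(Z)\setminus X}$ lies in~$K_\Psi$. Likewise, every $m$-element set ${S\subseteq A(Z)}$ has a vertex outside~$X$, so~($\ast$) and~\ref{item:P2} show that $w_S$ lies in~$X$ or in~$K_\Psi$. Thus all of ${\Psi-X}$ lies in~$K_\Psi$.

Finally, the legs of~$\Psi$ are ${m+1}$ disjoint edges, so one of them avoids~$X$. By induction on the generation of~$\Psi$, it follows that ${K_\Psi=K}$.
\end{proof}

\subsection{Statement of the Main Theorem}\label{subsec:main}

We can now state our result about these graphs in full.

\begin{thm-intro}\label{thm:main}
Let ${m\geq3}$ and let $F$ be a graph with vertex set~$\N$. Then $G_m(F)$ is $m$-connected, and for every ${k\geq3}$ and every graph~$H$ the following statements are equivalent.
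\begin{enumerate}[label=(\alph*)]
\item\label{item:3a} $H$ is a minimally $k$-connected subgraph of~$G_m(F)$.
\item\label{item:3b} $H$ is a minimally $k$-connected subgraph of~$F$.
\end{enumerate}
Moreover, $G_m(F)$ has no minimally $k$-connected spanning subgraph for any ${k\geq2}$. Both assertions also hold for minimally $k$-edge-connected subgraphs.
\end{thm-intro}

\section{Removable edges on tracks}\label{sec:tracks}

This section contains the proof of Theorem~\ref{thm:main}. Throughout, let ${G:=G_m(F)}$. We first show that the new cycles of~$G$ cannot avoid the tracks, and then find an edge that is not needed on each track.

\begin{lemma}\label{lem:cycle}
Every cycle of~$G$ that is not contained in~$F$ contains a track of some frame.
\end{lemma}

\begin{proof}
Let $D$ be such a cycle. Since $F$ is an induced subgraph of~$G$, the cycle~$D$ meets a frame. Among the frames meeting~$D$, let $\Psi$ be one of largest generation. Then $D$ avoids the children of~$\Psi$, so every edge of~$D$ at a vertex of~$\Psi$ is an edge or a leg of~$\Psi$.

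No vertex of~$\Psi$ is incident with two of its legs. Hence $D$ contains an edge of~$\Psi$, which lies on some track~$Z$. The inner vertices of~$Z$ have degree~$2$ in~$\Psi$ and are not incident with legs of~$\Psi$. Therefore $D$ contains all of~$Z$.
\end{proof}

\begin{lemma}\label{lem:legs}
Let $\Psi$ be a frame attached to a set~$U$, and let ${H\subseteq G}$ be $k$-edge-connected, with vertices both inside and outside~$C(\Psi)$. Then ${k\leq m+1}$, and there are $k$ vertices of~$U$ any two of which are joined in~$H$ by a path whose interior is a non-empty subset of~$C(\Psi)$.
\end{lemma}

\begin{proof}
Let $K$ be a component of the subgraph of~$H$ induced by ${V(H)\cap C(\Psi)}$. At least $k$ edges of~$H$ leave~$K$. By Remark~\ref{rem:cells}\ref{item:cell-a} they are legs of~$\Psi$, so they have distinct endvertices in~$U$. These endvertices are as required.
\end{proof}

The next lemma is the main step of the proof.

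\begin{lemma}\label{lem:track}
Let ${H\subseteq G}$ be $k$-edge-connected, where either ${k\geq3}$, or ${k=2}$ and $H$ is a spanning subgraph of~$G$. If $H$ contains a track~$Z$ of a frame~$\Psi$, then $Z$ has an edge~$uv$ such that ${H-uv}$ contains $k$ internally disjoint $u$\,--\,$v$ paths.
\end{lemma}

\begin{proof}
Let ${A:=A(Z)}$. For each child~$\Psi'$ of~$\Psi$ we select, if there is one, a path in~$H$ that joins two vertices of~$A$ and whose interior is a non-empty subset of~$C(\Psi')$. Note that the endvertices of this path lie in the port set to which $\Psi'$ is attached. Let $L$ be the graph on~$A$ in which two vertices are adjacent if they are the endvertices of a selected path. For each edge~$xy$ of~$L$ fix such a selected path~$P_{xy}$. Distinct edges of~$L$ receive paths selected for distinct children. So by Remark~\ref{rem:cells}\ref{item:cell-b}, the interiors of the paths~$P_{xy}$ are disjoint from each other and from~$\Psi$.

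We claim that ${k\leq m+1}$ and that every ${(m+1)}$-element set ${T\subseteq A}$ spans an edge of~$L$. We distinguish two cases.

Suppose first that ${k\geq3}$. Choose an $m$-element set ${S\subseteq T}$. The vertex~$w_S$ lies in~$H$, where it has degree at least~$3$. As it has degree~$2$ in~$\Psi$ and is not a branch vertex, it has a neighbour in~$H$ that belongs to a child~$\Psi'$ of~$\Psi$. The only port set containing~$w_S$ is ${S\cup\{w_S\}}$, so $\Psi'$ is attached to this set. By Lemma~\ref{lem:legs} we have ${k\leq m+1}$, and three vertices of ${S\cup\{w_S\}}$ are pairwise joined in~$H$ through~$C(\Psi')$. Two of them lie in~$S$. Hence a path was selected for~$\Psi'$, and its endvertices lie in ${(S\cup\{w_S\})\cap A=S\subseteq T}$.

Suppose now that ${k=2}$ and that $H$ is spanning. By~\ref{item:P3}, some child~$\Psi'$ of~$\Psi$ is attached to~$T$. Since $H$ meets its cell, Lemma~\ref{lem:legs} shows that a path was selected for~$\Psi'$. Its endvertices lie in~$T$. This proves the claim.

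Colour each pair ${\{i,j\}\subseteq\{1,\dots,r\}}$ with one of four colours, recording whether $a_ia_j$ is an edge of~$L$ and whether $a_i'a_j'$ is an edge of~$L$. By the choice of~$r$ there is a set~$I$ of ${m+2}$ indices all of whose pairs have the same colour. By the claim, each of the sets ${\{a_i\mid i\in I\}}$ and ${\{a_i'\mid i\in I\}}$ spans an edge of~$L$. Hence both are cliques of~$L$.

Fix ${i\in I}$. For each ${j\in I\setminus\{i\}}$, the union of $P_{a_ia_j}$, the edge~$a_ja_j'$ of~$Z$ and $P_{a_j'a_i'}$ is an $a_i$\,--\,$a_i'$ path in ${H-a_ia_i'}$. These ${m+1\geq k}$ paths are internally disjoint, so the edge $a_ia_i'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph~$G$ is $m$-connected by Lemma~\ref{lem:connected}, and \ref{item:3b} trivially implies~\ref{item:3a}.

Let ${H\subseteq G}$ be $k$-connected or $k$-edge-connected, where either ${k\geq3}$, or ${k=2}$ and $H$ is spanning. Suppose that ${H\not\subseteq F}$, which is the case in particular if $H$ is spanning. Then $H$ has an edge that is not in~$F$. Since $H$ is $2$-edge-connected, this edge lies on a cycle of~$H$, and by Lemma~\ref{lem:cycle} the cycle contains a track. By Lemmas~\ref{lem:track} and~\ref{lem:bypass}, there is an edge~$e$ on this track such that ${H-e}$ is still $k$-connected or $k$-edge-connected, respectively. So $H$ is not minimal. All remaining assertions follow.
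\end{proof}

Taking $F$ to be edgeless and using Remark~\ref{rem:cells}\ref{item:cell-c}, we obtain the counterexamples announced in the introduction.

\begin{corollary}\label{cor:counterexample}
For every ${m\in\N}$ there is a countable $m$-connected graph of bounded degree that has no minimally $k$-connected and no minimally $k$-edge-connected subgraph for any ${k\geq3}$, and no minimally $2$-connected and no minimally $2$-edge-connected spanning subgraph.\qed
\end{corollary}

Diestel~\cite{Diestel:survey} asked whether every $k$-connected locally finite graph has a $k$-connected subgraph none of whose proper subgraphs is $k$-connected. Such a subgraph would be minimally $k$-connected, so the examples in~\cite{Stein:survey} already show that this can fail. By Corollary~\ref{cor:counterexample} it fails for every ${k\geq3}$, however large the connectivity of the graph is assumed to be.

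\section{Infinite connectivity}\label{sec:infinite}

Here we prove the positive part of Theorem~\ref{thm:intro-1}. The arguments are recursive constructions of a standard kind, which are possible because an $\aleph_0$-connected graph remains $\aleph_0$-connected when finitely many vertices are deleted.

\begin{lemma}\label{lem:countable}
Let ${k\geq2}$, let $G$ be a countable $\aleph_0$-connected graph, and let $Q$ be a set of $k$ of its vertices. Then $G$ has a $k$-connected spanning subgraph in which $Q$ is independent and every vertex outside~$Q$ has degree~$k$.
\end{lemma}

\begin{proof}
Suppose first that ${k=2}$, and enumerate the vertices outside~$Q$. Whenever the next vertex~$v$ has not been used yet, choose a path through~$v$ that joins the two vertices of~$Q$ and whose interior avoids the finitely many vertices used so far. The union of these paths is a spanning subdivision of~$K_{2,\aleph_0}$, and is as required.

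Now let ${k\geq3}$. For a finite graph~$H$ of maximum degree at most~$k$ and a set ${Y\subseteq V(H)}$, put
\[
\delta_H(Y):=\sum_{y\in Y}\bigl(k-d_H(y)\bigr),
\]
and let $N_H(Y)$ be the set of neighbours of~$Y$ outside~$Y$. Call~$H$ \emph{open} if
\[
\abs{N_H(Y)}+\delta_H(Y)\geq k\qquad\text{for every non-empty } Y\subseteq V(H).
\]
An edgeless graph is open, and adding an isolated vertex to an open graph yields an open graph.

We claim that the following operation preserves openness as well. Let $x$ and~$y$ be distinct vertices of degree less than~$k$ in an open graph~$H$. Obtain $H'$ from~$H$ by adding a path ${P=xx'\dots y'y}$ with ${x'\neq y'}$ whose inner vertices are new. Let ${Y'\subseteq V(H')}$ be non-empty, and let ${Y:=Y'\cap V(H)}$. If $Y$ is empty, then $Y'$ has at least two neighbours on~$P$, and ${\delta_{H'}(Y')\geq k-2}$. Otherwise we have ${N_H(Y)\subseteq N_{H'}(Y')}$ and ${\delta_{H'}(Y)=\delta_H(Y)-\abs{Y\cap\{x,y\}}}$. If ${x\in Y}$, then either $x'$ is an additional element of $N_{H'}(Y')$, or $x'$ lies in~$Y'$ and contributes ${k-2\geq1}$ to~$\delta_{H'}(Y')$. The same holds for $y$ and~$y'$. This makes up for the loss, and the claim follows.

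Enumerate all triples ${(X,u,v)}$, where $X$ is a set of fewer than~$k$ vertices of~$G$ and $u$,~$v$ are vertices outside~$X$. Starting with the edgeless graph on~$Q$, we build an increasing sequence of finite open subgraphs of~$G$, dealing with one triple at a time.

Let $H$ be the current graph and let ${(X,u,v)}$ be the next triple. We add $u$ and~$v$ as isolated vertices if they are not yet in~$H$. Suppose that they lie in distinct components of ${H-X}$. Each of these two components has fewer than~$k$ neighbours in~$H$. As $H$ is open, they contain vertices $x$ and~$y$, respectively, of degree less than~$k$. Since $G$ is $\aleph_0$-connected, we can choose distinct neighbours $x'$ of~$x$ and $y'$ of~$y$ outside ${V(H)\cup X}$, and join them by a path avoiding ${V(H)\cup X}$. We add the resulting $x$\,--\,$y$ path to~$H$. The new graph is open by the claim, and it contains a $u$\,--\,$v$ path avoiding~$X$.

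The union of the sequence is a $k$-connected spanning subgraph of~$G$ of maximum degree at most~$k$, and hence is $k$-regular. Every edge was added together with a new endvertex, so $Q$ is independent.
\end{proof}

\begin{lemma}\label{lem:closure}
Every finite set of vertices of an $\aleph_0$-connected graph~$G$ lies in a countable $\aleph_0$-connected subgraph of~$G$.
\end{lemma}

\begin{proof}
Let $V_0$ be a countably infinite set of vertices containing the given set. Given~$V_n$, obtain $V_{n+1}$ from it by adding the vertices of one $u$\,--\,$v$ path in ${G-X}$ for each finite ${X\subseteq V_n}$ and all ${u,v\in V_n\setminus X}$. The union of the sets~$V_n$ induces the desired subgraph.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let ${k\geq2}$, let $\kappa$ be an infinite cardinal and let $G$ be a $\kappa$-connected graph of order~$\kappa$. Then $G$ has a spanning subgraph that is both minimally $k$-connected and minimally $k$-edge-connected.
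\end{theorem}

\begin{proof}
Fix a set~$Q$ of $k$ vertices. By Remark~\ref{rem:degree}\ref{item:deg-b}, it suffices to find a $k$-connected spanning subgraph in which $Q$ is independent and all other vertices have degree~$k$. For ${\kappa=\aleph_0}$ this is Lemma~\ref{lem:countable}.

Let $\kappa$ be uncountable. We choose countable subgraphs ${H_\alpha\supseteq Q}$ for ${\alpha<\kappa}$ recursively. Enumerate ${V(G)\setminus Q}$ in order type~$\kappa$. At step~$\alpha$, the set ${W:=\bigcup_{\beta<\alpha}V(H_\beta)\setminus Q}$ has size less than~$\kappa$, so ${G-W}$ is $\aleph_0$-connected. Let $v$ be the first vertex of the enumeration that is not in~$W$. By Lemmas~\ref{lem:closure} and~\ref{lem:countable}, there is a countable $k$-connected graph ${H_\alpha\subseteq G-W}$ containing ${Q\cup\{v\}}$, in which $Q$ is independent and all other vertices have degree~$k$.

The graphs~$H_\alpha$ cover~$V(G)$, and any two of them meet precisely in~$Q$. No set of fewer than~$k$ vertices contains~$Q$, so their union is $k$-connected and as required.
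\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-1}]
Suppose that \ref{item:1c} holds. Then \ref{item:1b} follows from Theorem~\ref{thm:infinite}, and \ref{item:1a} follows from~\ref{item:1b} by Lemma~\ref{lem:closure}. If \ref{item:1c} fails, then Corollary~\ref{cor:counterexample} shows that \ref{item:1a} fails for ${k\geq3}$ and that \ref{item:1b} fails for ${k\geq2}$. These results cover minimally $k$-edge-connected subgraphs as well.
\end{proof}

\section{The complexity of the characterisation problem}\label{sec:complexity}

In this section we prove Theorem~\ref{thm:intro-2}. Being minimally $k$-connected, being $m$-connected and having maximum degree at most~$\Delta$ are Borel properties, and the subgraph relation is Borel. Hence both sets in that theorem are analytic. By Corollary~\ref{cor:chains}, it remains to reduce~$\mathcal{M}$ to each of them.

In each of the two reductions, the vertex set of the graph assigned to ${M\subseteq\bin}$ is countably infinite and independent of~$M$, so we may identify it with~$\N$. The presence of any given edge depends on whether at most one given sequence lies in~$M$. Therefore both reductions are continuous.

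\subsection{Subgraphs}\label{subsec:subgraphs}

Let ${k\geq3}$ and ${M\subseteq\bin}$. We first construct a graph~$F_M$ without regard to its connectivity.

For each ${s\in\bin}$ and each \emph{side} ${\sigma\in\{+,-\}}$ take a set $U_s^\sigma$ of ${k-1}$ vertices, which we call \emph{hubs}. These sets are disjoint, except that ${U_\emptyset^+=U_\emptyset^-}$. We call the two sequences that extend $s$ by one digit the \emph{successors} of~$s$. Now we add the following vertices and edges.
\begin{itemize}
\item Whenever $t$ is a successor of~$s$ and ${x\in U_t^\sigma}$, we add a vertex~$c_x$, the \emph{link} of~$x$, and join it to~$x$ and to all of~$U_s^\sigma$.
\item For each ${s\neq\emptyset}$ we add a vertex~$d_s$. If ${s\in M}$, we join $d_s$ to all of~$U_s^+$ and to one fixed vertex of~$U_s^-$, and call it a \emph{rung}. Otherwise $d_s$ remains isolated.
\end{itemize}
The maximum degree of~$F_M$ is bounded in terms of~$k$. Links and rungs have degree~$k$, and every edge is incident with one of them. So by Remark~\ref{rem:degree}, every $k$-connected subgraph of~$F_M$ is minimally $k$-connected.

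\begin{lemma}\label{lem:F_M}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{item:FM-a} $F_M$ has a $k$-connected subgraph.
\item\label{item:FM-b} $M$ contains an infinite chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that ${H\subseteq F_M}$ is $k$-connected. Call a non-empty sequence~$s$ \emph{active} if $H$ contains a hub in ${U_s^+\cup U_s^-}$. By Remark~\ref{rem:degree}\ref{item:deg-a}, with any link or rung the graph~$H$ contains all its neighbours. In particular some sequence is active. To prove~\ref{item:FM-b}, it suffices to show that every active sequence has an active proper extension in~$M$.

Let $s$ be active, say ${x\in U_s^\sigma\cap V(H)}$. Apart from $c_x$ and possibly~$d_s$, all neighbours of~$x$ are links of hubs that belong to successors of~$s$ on the side~$\sigma$. Since ${k\geq3}$, the graph~$H$ contains one of these links. Hence it contains a hub ${y\in U_t^\sigma}$ for some successor~$t$ of~$s$. By the same argument it contains a hub in $U_{t'}^\sigma$ for some successor~$t'$ of~$t$.

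Let $Y$ consist of the hubs in the sets $U_u^\sigma$, where $u$ ranges over the proper extensions of~$t$, together with their links. Then $H$ meets~$Y$, and ${x\notin Y\cup U_t^\sigma}$. Every neighbour of~$Y$ outside $U_t^\sigma$ is a rung~$d_u$ for a proper extension~$u$ of~$t$. As ${\abs{U_t^\sigma}=k-1}$, the graph ${H-U_t^\sigma}$ is connected, so $H$ contains such a rung~$d_u$. Then $u$ is an active proper extension of~$s$ that lies in~$M$.

\vspace{0.2cm}

Conversely, suppose that \ref{item:FM-b} holds. Then there are sequences ${s_0=\emptyset,s_1,s_2,\dots}$, each a successor of the previous one, of which infinitely many lie in~$M$. For ${i\in\N}$ let ${Y_i:=U_{s_i}^+}$ and ${Y_{-i}:=U_{s_i}^-}$. Let $H'$ be the subgraph of~$F_M$ induced by all these hubs and their links. Let $H$ be obtained from~$H'$ by adding all rungs of the form~$d_{s_i}$ with their edges. We show that $H$ is $k$-connected.

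For ${i\geq0}$, the ${k-1}$ links of the hubs in~$Y_{i+1}$ are matched to~$Y_{i+1}$ and completely joined to~$Y_i$, and the negative side is symmetric. Hence $H'$ is spanned by ${k-1}$ disjoint double rays, each of which meets every set~$Y_i$ once and passes these sets in order. We think of the index as increasing to the right.

Every vertex~$v$ of~$H'$ is the start vertex of $k$ rays in~$H'$ that are disjoint but for~$v$. By symmetry it is enough to check this when ${v\in Y_i}$ or $v$ is the link of a hub in~$Y_{i+1}$, for some ${i\geq0}$. In the first case, we follow the double ray of~$v$ to the left, and we go from~$v$ to each of the ${k-1}$ links of hubs in~$Y_{i+1}$ and follow their double rays to the right. In the second case, we follow the double ray of~$v$ to the right, and we go from~$v$ to each of the ${k-1}$ vertices of~$Y_i$ and follow their double rays to the left.

Now let $X$ be a set of fewer than~$k$ vertices of~$H$. For large~$n$, the part of~$H'$ from $Y_n$ to the right and the part from $Y_{-n}$ to the left are both connected and avoid~$X$. They are joined by infinitely many rungs, so they lie in one component~$K$ of ${H-X}$. Every vertex of ${H'-X}$ starts a ray as above that avoids~$X$, and so lies in~$K$. Finally, every rung of~$H$ has $k$ neighbours in~$H'$, one of which is not in~$X$. Thus ${H-X}$ is connected.
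\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-2}\ref{item:2a}]
Identify the vertex set of~$F_M$ with~$\N$ and consider the map ${M\mapsto G_m(F_M)}$. By Remark~\ref{rem:cells}\ref{item:cell-c} it is continuous, and the maximum degree of $G_m(F_M)$ is bounded in terms of $k$ and~$m$. By Theorem~\ref{thm:main}, this graph is $m$-connected, and it has a minimally $k$-connected subgraph if and only if $F_M$ has one. By Lemma~\ref{lem:F_M}, this happens if and only if ${M\in\mathcal{M}}$.
\end{proof}

\subsection{Spanning subgraphs}\label{subsec:spanning}

Let ${k\geq2}$. We first translate a covering problem for trees into our problem.

Let $T$ be a countable tree and let $\mathcal{P}$ be a countable set of paths in~$T$, each with at least one edge. A set ${\mathcal{Q}\subseteq\mathcal{P}}$ is a \emph{cover} if every edge of~$T$ lies on a path in~$\mathcal{Q}$. An edge of a path ${P\in\mathcal{Q}}$ is \emph{private} if it lies on no other path in~$\mathcal{Q}$. So a cover is minimal under inclusion if and only if each of its paths has a private edge.

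For every edge~$f$ of~$T$ take a set $\Sigma_f$ of ${k-1}$ vertices, and for every node~$t$ of~$T$ take a countably infinite set~$W_t$ of vertices, all these sets being disjoint. For each node~$t$, fix an enumeration ${h_0,h_1,\dots}$ without repetitions of the union of~$W_t$ and the sets $\Sigma_f$ for the edges~$f$ at~$t$. For each set of $k$ of these vertices whose indices differ pairwise by at most~$k$, add $k$ new vertices, called \emph{caps}, and join them to precisely this set. Let $B_t$ be the resulting graph on ${h_0,h_1,\dots}$ and the caps added for~$t$. Let $B$ be the union of the graphs~$B_t$.

For each path ${P\in\mathcal{P}}$, with endnodes $s$ and~$t$ say, choose a new edge~$e_P$ between $W_s$ and~$W_t$, in such a way that these edges are pairwise disjoint. For ${\mathcal{Q}\subseteq\mathcal{P}}$ let
\[
\Gamma(\mathcal{Q}):=B+\{e_P\mid P\in\mathcal{Q}\}.
\]
Every vertex lies in at most two of the graphs~$B_t$ and on at most one edge~$e_P$. Hence the maximum degree of~$\Gamma(\mathcal{Q})$ is bounded in terms of~$k$.

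\begin{lemma}\label{lem:cover}
Let ${\mathcal{Q}\subseteq\mathcal{P}}$. The graph $\Gamma(\mathcal{Q})$ is $k$-connected if and only if $\mathcal{Q}$ is a cover. It has a minimally $k$-connected spanning subgraph if and only if $\mathcal{Q}$ contains a minimal cover.
\end{lemma}

\begin{proof}
Let $X$ be a set of fewer than~$k$ vertices of~$B$, and let $t$ be a node of~$T$. If $h_i$ and~$h_j$ are consecutive among the enumerated vertices of~$B_t$ outside~$X$, then ${\abs{i-j}\leq k}$. So they have at least $k$ caps as common neighbours, one of which is not in~$X$. Moreover, every cap has a neighbour outside~$X$. Hence ${B_t-X}$ is connected.

For distinct nodes $s$ and~$t$, the graphs $B_s$ and~$B_t$ meet in~$\Sigma_{st}$ if $st$ is an edge of~$T$, and are disjoint otherwise. It follows that ${B-X}$ is connected unless ${X=\Sigma_f}$ for some edge~$f$ of~$T$. In that case ${B-X}$ has exactly two components, which correspond to the components of ${T-f}$, and an edge~$e_P$ joins them if and only if $f$ lies on~$P$. This proves the first assertion.

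Every edge of~$B$ is incident with a cap, and caps have degree~$k$ in~$\Gamma(\mathcal{Q})$. By Remark~\ref{rem:degree}\ref{item:deg-a}, the $k$-connected spanning subgraphs of $\Gamma(\mathcal{Q})$ are therefore precisely the graphs $\Gamma(\mathcal{Q}')$ for covers ${\mathcal{Q}'\subseteq\mathcal{Q}}$. Such a graph is minimally $k$-connected if and only if $\mathcal{Q}'$ is a minimal cover.
\end{proof}

We now choose $T$ as follows. Start with a ray ${R=r_0r_1r_2\dots}$. Join $r_0$ to a new leaf~$x_s$ for each ${s\in\bin}$, and to a new leaf ${y_{st}=y_{ts}}$ for each pair of incomparable sequences ${s,t\in\bin}$. Let $\mathcal{P}$ consist of the following paths:
\begin{enumerate}[label=(T\arabic*)]
\item\label{item:T1} $x_sr_0$ for each ${s\in\bin}$;
\item\label{item:T2} $x_sr_0y_{st}$ for all incomparable ${s,t\in\bin}$;
\item\label{item:T3} $r_0r_1\dots r_n$ for each ${n\geq1}$;
\item\label{item:T4} $P_s:=x_sr_0r_1\dots r_{\abs{s}+1}$ for each ${s\in\bin}$.
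\end{enumerate}
For ${M\subseteq\bin}$, let $\mathcal{Q}_M$ consist of all paths of the first three types and the paths~$P_s$ with ${s\in M}$. Note that $\mathcal{Q}_M$ is always a cover.

\begin{lemma}\label{lem:Q_M}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{item:QM-a} $\mathcal{Q}_M$ contains a minimal cover.
\item\label{item:QM-b} $M$ contains an infinite chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let ${\mathcal{Q}\subseteq\mathcal{Q}_M}$ be a minimal cover. Its paths contain arbitrarily long initial segments of~$R$, so no edge of~$R$ is private. Hence $\mathcal{Q}$ has no path of type~\ref{item:T3}, and the set ${C:=\{s\in M\mid P_s\in\mathcal{Q}\}}$ is infinite. For each ${s\in C}$, the private edge of~$P_s$ must be~$x_sr_0$. Suppose that ${s,t\in C}$ are incomparable. The path in~$\mathcal{Q}$ that covers $r_0y_{st}$ contains $x_sr_0$ or $x_tr_0$, a contradiction. So $C$ is a chain.

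Conversely, let ${C\subseteq M}$ be an infinite chain. We select the paths~$P_s$ for all ${s\in C}$; these cover~$R$. Of any two incomparable sequences $s$ and~$t$, at least one is not in~$C$. We choose such a sequence, $s$~say, and select the path~$x_sr_0y_{st}$. Finally, we select the path $x_sr_0$ whenever this edge is still uncovered. The selected paths form a cover. Each of them has a private edge, namely $r_0y_{st}$ for those of type~\ref{item:T2} and $x_sr_0$ for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-2}\ref{item:2b}]
The map ${M\mapsto\Gamma(\mathcal{Q}_M)}$ is continuous, and its values have maximum degree bounded in terms of~$k$. By Lemma~\ref{lem:cover} they are all $k$-connected. By Lemmas~\ref{lem:cover} and~\ref{lem:Q_M}, the graph $\Gamma(\mathcal{Q}_M)$ has a minimally $k$-connected spanning subgraph if and only if ${M\in\mathcal{M}}$.
\end{proof}

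\end{document}
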